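\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\dl}{{\displaystyle\lim_{\longrightarrow}}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1} {\itshape #2}\par\medskip}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1} }

\begin{document}
\begin{center}
{\Large\bf Direct limits of Lie groups beyond regularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
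\noindent
Let a Lie group $G$ be a directed union of Lie groups $G_i$, with a direct limit chart. By a theorem of Gl\"ockner, a homomorphism from $G$ to a regular Lie group $H$ is smooth once it is smooth on each $G_i$. We show that it suffices to assume that the evolution map of $H$ is continuous at~$0$ on its domain, and that the theorem is false without a hypothesis on~$H$, even for Fr\'echet--Lie groups. For a paracompact manifold $M$ of positive finite dimension, we prove that the groups $\Diff_K(M)$ have a direct limit in the category of all Lie groups if and only if $M$ is $\sigma$-compact. This settles a problem of Gl\"ockner. Analogous results hold for test function groups and weak direct products.
\end{abstract}

\noindent
Let $G$ be a Lie group modelled on a locally convex space. Suppose that $G=\bigcup_{i\in I}G_i$, where $I$ is a directed set, the $G_i$ are Lie groups which increase with~$i$, and all inclusions $G_i\to G_{i'}$ and $G_i\to G$ are smooth homomorphisms. We call the $G_i$ the \emph{steps}, and we call a homomorphism
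\[
f\colon G\to H
\]
to a Lie group \emph{stepwise smooth} if all restrictions $f|_{G_i}$ are smooth. Thus $G=\dl\,G_i$ in the category of Lie groups precisely when every stepwise smooth homomorphism is smooth.

There are three prime examples. The first is the weak direct product $\bigoplus_{j\in J}F_j$ of a family of Lie groups, whose steps are the finite partial products. The other two are the group $\Diff_c(M)$ of compactly supported diffeomorphisms of a paracompact finite-dimensional manifold~$M$, and the test function group $C^k_c(M,F)$ with values in a Lie group~$F$. Their steps are the subgroups $\Diff_K(M)$ and $C^k_K(M,F)$ of elements supported in a compact set~$K$.

For countable $J$ and $\sigma$-compact $M$, direct limit properties of these groups were established in \cite{CMP}. Problem~17.13 in the extended version of that article asks whether
\[
\Diff_c(M)=\dl\,\Diff_K(M)\quad\mbox{and}\quad C^k_c(M,F)=\dl\,C^k_K(M,F)
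\]
hold as Lie groups if $M$ is not $\sigma$-compact and $F$ is finite-dimensional. The closest earlier result is \cite[Theorem~A]{REG}: if $G$ has a direct limit chart and $H$ is \emph{regular}, then stepwise smooth homomorphisms $G\to H$ are smooth. When \cite{REG} was written, no non-regular Lie group with a complete modelling space was known. Han and Saluta \cite{HaS} have since constructed such groups, so the role of the hypothesis on $H$ needs to be clarified.

Regularity asks that certain differential equations on $H$ have solutions, and that these depend smoothly on the data. Our first result needs neither property. We say that $H$ has \emph{continuous evolution} if every smooth curve starting at~$e$ with sufficiently small logarithmic derivative ends close to~$e$ (see 1.1). This condition was studied by Hanusch \cite{Han}.

\stmt{Theorem A.}{Let $G=\bigcup_{i\in I}G_i$ admit a direct limit chart, and let $H$ be a Lie group with continuous evolution. Then every stepwise smooth homomorphism $G\to H$ is smooth.}

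Besides the regular Lie groups, this covers all locally $\mu$-convex Lie groups, and groups which do not even have an exponential function. The proof is a short modification of arguments in \cite{CMP} and \cite{REG}. Most of our work goes into the next two theorems, which show that some condition on $H$ has to remain.

\stmt{Theorem B.}{Let $J$ be uncountable and let $\R^{(J)}$ be the locally convex direct sum of $J$ copies of~$\R$. There exist a contractible Fr\'echet--Lie group $H$ and a discontinuous homomorphism $\R^{(J)}\to H$ which is smooth on $\R^\Phi$ for each finite subset $\Phi\sub J$.}

In particular, $H$ is a non-regular Fr\'echet--Lie group; the two examples in \cite{HaS} are not metrizable.

Let us call a Lie group \emph{visible} if it has a smooth representation on a locally convex space whose derived representation is non-zero. All Lie groups with non-abelian Lie algebra are visible, and so are all Lie groups of positive finite dimension.

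\stmt{Theorem C (Direct limit properties of prime examples).}{Let $G$ be one of the following Lie groups, and let $\cS$ be the direct system of its steps:
\begin{itemize}
\item[\rm(a)] a weak direct product $\bigoplus_{j\in J}F_j$ of visible Lie groups;
\item[\rm(b)] $\Diff_c(M)$, where $\dim M>0$;
\item[\rm(c)] $C^k_c(M,F)$, where $F$ is visible and $k\in\N_0\cup\{\infty\}$.
\end{itemize}
In {\rm(b)} and {\rm(c)}, let $J$ be the set of connected components of~$M$. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $J$ is countable $($in {\rm(b)} and {\rm(c)}: $M$ is $\sigma$-compact$)$;
\item[\rm(ii)] $G=\dl\,\cS$ in the category of Lie groups;
\item[\rm(iii)] $\cS$ has a direct limit in the category of Lie groups.
\end{itemize}
If $J$ is uncountable, there is a semidirect product $N\rtimes G$, with $N$ modelled on a complete locally convex space, whose projection onto $G$ has a homomorphic section which is stepwise smooth but discontinuous.}

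The implication (i)$\Rightarrow$(ii) goes back to \cite{CMP}. The remaining assertions answer both parts of Problem~17.13 in the negative, and show that no other Lie group can serve as the direct limit.

For the prime examples there is a second class of good targets. In contrast to \cite[Theorem~D]{REG}, local exponentiality is now required of $H$ instead of~$G$.

\stmt{Theorem D.}{Let $G$ be any weak direct product of Lie groups, or one of the groups $\Diff_c(M)$ and $C^k_c(M,F)$ with $F$ arbitrary. Then every stepwise smooth homomorphism from $G$ to a locally exponential Lie group is smooth.}

We do not decide whether the hypothesis on $H$ in Theorem~A can be omitted for all countable~$I$.

The group $N$ will have the form $1+A$ for an algebra $A$ in which powers are small while certain long ordered products are large. Algebras of this kind are due to Golod \cite{Gol} in the algebraic setting and to \.Zelazko \cite{Zel} in the Fr\'echet setting. Han and Saluta \cite{HaS} used Golod's algebras to obtain a discontinuous evolution map, and then passed to a semidirect product to turn a bad curve into a bad Lie algebra element. We build on these ideas, but use none of their results. The additional difficulty here is to find uncountably many \emph{commuting} subgroups, any finitely many of which behave well. We achieve this with variables of square zero and a cocycle built from them.

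\section{Preliminaries and Notation}

\noindent{\bf 1.1} Smoothness is understood in Bastiani's sense, and locally convex spaces are real and Hausdorff; see \cite{GaN} for background. We write $L(G)=T_eG$, and $g.X$ for the left translate of $X\in TG$ by $g\in G$. Charts $\phi$ around $e$ are taken with values in $L(G)$, with $\phi(e)=0$ and $d\phi|_{L(G)}=\id$. A smooth curve $\eta$ has the logarithmic derivative $\delta(\eta)(t)=\eta(t)^{-1}.\eta'(t)$, which determines $\eta$ once $\eta(0)$ is known.

A Lie group $H$ is \emph{regular} if each element of $C^\infty([0,1],L(H))$ equals $\delta(\eta)$ for a smooth curve with $\eta(0)=e$, and $\delta(\eta)\mto\eta(1)$ is smooth. We say that $H$ has \emph{continuous evolution} if, for each identity neighbourhood $U\sub H$, there is a $0$-neighbourhood $\cU\sub C^\infty([0,1],L(H))$ such that
\[
\eta\in C^\infty([0,1],H),\quad\eta(0)=e,\quad\delta(\eta)\in\cU\quad\Longrightarrow\quad\eta(1)\in U.
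\]
This is called $\infty$-continuity in \cite{Han}, where it is shown to follow from local $\mu$-convexity. It holds for regular Lie groups, and it passes from $H'$ to $H$ if there is a smooth homomorphism $H\to H'$ which is a topological embedding. An example is the unit group of the normed algebra of rational functions without poles in $[0,1]$. It embeds in $C([0,1],\R)^\times$ and has no exponential function \cite[Proposition~6.1]{ALG}.

We call $H$ \emph{locally exponential} if it has a smooth exponential function which is a local diffeomorphism at~$0$.

\para{1.2} Following \cite{REG}, a chart $\phi\colon V\to\Omega$ of $G=\bigcup_iG_i$ around $e$ is a \emph{direct limit chart} if the following hold. First, $L(G)$ is the union and the locally convex direct limit of the $L(G_i)$. Second, $V$ is the directed union of open identity neighbourhoods $V_i\sub G_i$, and $\phi$ restricts to a chart of $G_i$ from $V_i$ onto an open set $\Omega_i\sub L(G_i)$. The standard charts of the prime examples are direct limit charts \cite[Section~3]{REG}.

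\para{1.3} The weak direct product $\bigoplus_{j\in J}F_j$ consists of all families in $\prod_jF_j$ with only finitely many entries $\ne e$. It is modelled on the locally convex direct sum $\bigoplus_jL(F_j)$, and charts $\phi_j\colon V_j\to\Omega_j$ of the factors give a chart $\oplus_j\phi_j$ on the open set $\bigoplus_jV_j$ (see \cite{Mea}). If each $r_j$ is a continuous seminorm on $L(F_j)$, then $\sum_jr_j$ is a continuous seminorm on the direct sum.

The components $M_j$ of $M$ are open and $\sigma$-compact, and a compact set meets only finitely many of them. Hence the space of compactly supported vector fields is the locally convex direct sum $\cV_c(M)=\bigoplus_j\cV_c(M_j)$, and likewise for $C^k_c(M,L(F))$. Comparing the standard charts, we see that
\[
C^k_c(M,F)=\bigoplus_{j\in J}C^k_c(M_j,F),
\]
and that $\bigoplus_{j}\Diff_c(M_j)$ is an open Lie subgroup of $\Diff_c(M)$. We set $F_j:=C^k_c(M_j,F)$, respectively $F_j:=\Diff_c(M_j)$. Then $\bigoplus_jF_j$ is an open subgroup in all three prime examples.

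\para{1.4} A representation $\pi$ of a Lie group $\Gamma$ on a locally convex space $W$ is \emph{smooth} if the action $\Gamma\times W\to W$ is smooth. We write $d\pi$ for the derived representation. The adjoint representation is always smooth, and so is the translation action of a finite-dimensional Lie group $F$ on $C^\infty(F,\R)$. This justifies the examples of visible groups given above. We shall use the following criterion, in which $\phi$ is a chart of $\Gamma$ as in 1.1.

\stmt{Lemma 1.5.}{A representation $\pi$ of $\Gamma$ by continuous operators on $W$ is smooth if and only if there is a bilinear map $\beta\colon L(\Gamma)\times W\to W$ with the following property. For each continuous seminorm $q$ on $W$, there are continuous seminorms $r$ on $L(\Gamma)$ and $q'$ on $W$ such that $\{r<1\}$ lies in the image of $\phi$ and
\begin{equation}\label{taylor}
q(\beta(v,w))\le r(v)q'(w),\qquad
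q\big(\pi(\phi^{-1}(v))w-w-\beta(v,w)\big)\le r(v)^2q'(w)
\end{equation}
whenever $r(v)<1$ and $w\in W$. In this case, $\beta(v,w)=d\pi(v)w$.}

\noindent\emph{Proof.} Let $\pi$ be smooth. The first and second partial differentials of $(v,w)\mto\pi(\phi^{-1}(v))w$ with respect to $v$ are continuous, and they are multilinear in $w$ and the directions. So, for suitable $r$ and $q'$, they are bounded on $\{r<1\}$ by $q'(w)$ times the product of the $r$-norms of the directions. Taylor's formula gives (\ref{taylor}).

Conversely, (\ref{taylor}) shows that $\beta$ is continuous and that the action is continuous at each point $(e,w)$. As the operators $\pi(g)$ are continuous, the action is continuous everywhere. Let $g(t)$ be a smooth curve in $\Gamma$, and write $g(t)=g(0)\phi^{-1}(v(t))$ near $0$. By (\ref{taylor}), the curve $t\mto\pi(g(t))(w+tw')$ has the derivative
\[
\pi(g(0))\big(\beta(g(0)^{-1}.g'(0),w)+w'\big)
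\]
at $0$. This expression is $C^k$ in $(g'(0),w,w')$ if the action is $C^k$. By induction, the action is smooth. $\,\square$

\section{Proof of Theorem A}

Let $\phi\colon V\to\Omega$ be a direct limit chart and let $f\colon G\to H$ be stepwise smooth. After shrinking the chart, $\Omega$ is balanced. The maps $L(f|_{G_i})$ are compatible, so they are the restrictions of a continuous linear map $\psi\colon L(G)\to L(H)$.

Given $x\in\Omega$ and $y\in L(G)$, choose $i$ with $x\in\Omega_i$ and $y\in L(G_i)$. For $t$ near~$0$, the formula $\eta(t)=\phi^{-1}(x+ty)$ defines a smooth curve in $G_i$. Hence $f\circ\eta$ is smooth near $0$, and
\begin{equation}\label{logder}
\delta(f\circ\eta)=\psi\circ\delta(\eta).
\end{equation}
The next lemma holds for every $H$. For $I=\N$, it is contained in the proof of \cite[Theorem~2.6]{CMP}.

\stmt{Lemma 2.1.}{If $f$ is continuous at $e$, then $f$ is smooth.}

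\noindent\emph{Proof.} The homomorphism $f$ is continuous. By (\ref{logder}), its directional derivatives in the chart $\phi$ exist and are given by
\[
TV\to TH,\qquad X\mto f(g).\psi(g^{-1}.X)\quad\mbox{for $X\in T_gG$}.
\]
This map is $C^k$ if $f|_V$ is $C^k$. By induction $f|_V$ is smooth, and hence so is~$f$. $\,\square$

\medskip
Now assume that $H$ has continuous evolution. As in \cite{REG}, consider the curves $\eta_x(t):=\phi^{-1}(tx)$ for $x\in\Omega$ and $t\in[0,1]$. The map $(x,t)\mto\delta(\eta_x)(t)$ is smooth and vanishes for $x=0$. Since $[0,1]$ is compact, $\delta(\eta_x)\to0$ in $C^\infty([0,1],L(G))$ as $x\to0$. By (\ref{logder}), applied at each point of the segment, $f\circ\eta_x$ is a smooth curve starting at $e$ with
\[
\delta(f\circ\eta_x)=\psi\circ\delta(\eta_x)\to0\quad\mbox{as $x\to0$}.
\]
Therefore $f(\phi^{-1}(x))=f(\eta_x(1))\to e$, and Lemma~2.1 applies. $\,\square$

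\section{A sequence of nilpotent algebras}

For each $\nu\in\N$, we construct a finite-dimensional nilpotent algebra with a sequence of norms, and a polynomial curve which is large although its logarithmic derivative is small.

For $m\in\N$, let $B$ be the associative algebra without unit whose basis consists of the non-empty words in $y_1,\ldots,y_m$ without repeated letters. The product is concatenation, and is $0$ if a letter is repeated. Put
\[
\Sym(z_1,\ldots,z_k):=\sum_{\sigma\in{\mathfrak S}_k}z_{\sigma(1)}\cdots z_{\sigma(k)}.
\]
Let $D_0$ be the span of the letters. Let $D_{d+1}$ be the span of all $zz'$ and all $\Sym(z_1,\ldots,z_k)$ with $k\ge1$ and $z,z',z_1,\ldots,z_k\in D_d$. Then $D_d\sub D_{d+1}$.

\stmt{Lemma 3.1.}{For fixed $d$, we have $y_1y_2\cdots y_m\notin D_d$ if $m$ is sufficiently large.}

\noindent\emph{Proof.} For a non-empty set $T\sub\{1,\ldots,m\}$, let $B(T)$ be the span of the words with set of letters $\{y_i\colon i\in T\}$. By induction, $D_d$ is stable under permutations of the letters and is the direct sum of the spaces $D_d(T):=D_d\cap B(T)$. Moreover, $D_{d+1}(T)$ is spanned by the spaces $D_d(T_1)D_d(T_2)$ for the ordered partitions $(T_1,T_2)$ of $T$, together with the spaces $\Sym(D_d(T_1),\ldots,D_d(T_k))$ for the \emph{unordered} partitions $\{T_1,\ldots,T_k\}$ of~$T$.

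Define entire functions $\Theta_d(t)=\sum_{s\ge1}a_d(s)t^s/s!$ by
\[
\Theta_0(t):=t,\qquad\Theta_{d+1}:=\Theta_d^2+e^{\Theta_d}-1.
\]
Expanding the square and the exponential, we find for $s=|T|$ that
\[
a_{d+1}(s)=\sum_{(T_1,T_2)}a_d(|T_1|)\,a_d(|T_2|)+\sum_{\{T_1,\ldots,T_k\}}a_d(|T_1|)\cdots a_d(|T_k|),
\]
with sums over the same partitions. Hence $\dim D_d(T)\le a_d(|T|)$ for all $m$, $d$ and~$T$. Since the series for $\Theta_d$ converges at $t=1$, we have $a_d(m)<m!$ for large~$m$. If $D_d$ contained $y_1\cdots y_m$, it would contain all $m!$ rearrangements of this word, which is impossible. $\,\square$

\para{3.2} Fix $\nu\in\N$, and choose $m\ge\max(\nu,2)$ with $y_1\cdots y_m\notin D_\nu$. For an integer $b\ge2$, put $k_i:=b^i$ and $n:=k_1+\cdots+k_m$. Consider the polynomials
\[
\xi(t):=\sum_{i=1}^mk_it^{k_i-1}y_i,\qquad
\gamma(t):=1+\sum y_{i_1}\cdots y_{i_h}\,t^{k_{i_1}+\cdots+k_{i_h}}\prod_{l=1}^h\frac{k_{i_l}}{k_{i_1}+\cdots+k_{i_l}},
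\]
where the last sum runs over the basis words of $B$. Termwise differentiation gives $\gamma'=\gamma\xi$. The coefficient of $t^n$ in $\gamma$ is
\[
S=\sum_{\sigma\in{\mathfrak S}_m}y_{\sigma(1)}\cdots y_{\sigma(m)}\prod_{l=1}^m\frac{k_{\sigma(l)}}{k_{\sigma(1)}+\cdots+k_{\sigma(l)}}.
\]
As $b\to\infty$, the numerical product tends to $1$ if $\sigma=\id$. Otherwise $\sigma(l)<\sigma(l-1)$ for some $l$. Then the $l$th factor is at most $1/b$, and all factors are at most $1$. Thus $S\to y_1\cdots y_m$. Since $D_\nu$ is closed, we can fix $b$ such that
\[
S\notin D_\nu .
\]

\para{3.3} Let $C:=\R[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$, a commutative algebra with basis $x^T=\prod_{l\in T}x_l$ for $T\sub\{1,\ldots,n\}$. The algebra $R:=B\otimes C$ satisfies $R^{m+1}=0$. We give $B$, $C$ and $R$ the $\ell^1$-norms $|\cdot|$ for their monomial bases. These norms are submultiplicative, and $\dist$ refers to them.

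For $s\in C$ we have $\gamma(s)\in1+R$ and $\xi(s)\in D_0\otimes C$. Since $x_l^2=0$ and $\gamma'=\gamma\xi$,
\begin{equation}\label{onestep}
\gamma(s+\tau x_l)=\gamma(s)\big(1+\tau x_l\,\xi(s)\big)\qquad(\tau\in\R).
\end{equation}
On the other hand, the coefficient of $x_1\cdots x_n$ in $\gamma(\sum_l\tau_lx_l)$ is $n!\,\tau_1\cdots\tau_nS$. Put $Z_d:=D_d\otimes C$ for $d\ge0$ and $Z_d:=\{0\}$ for $d<0$. Then
\begin{equation}\label{top}
\dist\Big(\gamma\Big(\sum_{l=1}^n\tau_lx_l\Big)-1,\;Z_\nu\Big)\ge|\tau_1\cdots\tau_n|\dist(S,D_\nu).
\end{equation}
If $z,z'\in Z_d$ and $k\ge1$, then $zz'\in Z_{d+1}$ and $z^k\in Z_{d+1}$. For the powers, expand $z^k=\Sym(z,\ldots,z)/k!$ and use that $C$ is commutative.

By Lagrange interpolation, there is $\kappa\ge1$, depending only on $n$, such that
\begin{equation}\label{lagr}
\sum_{k=0}^n\|c_k\|\le\kappa\sup_{|t|\le1}\Big\|\sum_{k=0}^nt^kc_k\Big\|
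\end{equation}
for all elements $c_0,\ldots,c_n$ of any normed space.

\stmt{Lemma 3.4.}{There are norms $p_0,p_1,\ldots$ on $R$ such that, for all $d\in\N_0$:
\begin{itemize}
\item[\rm(P1)] $\kappa p_d\le p_{d+1}$;
\item[\rm(P2)] $p_d(zz')\le p_{d+1}(z)p_{d+1}(z')$ and $p_d(z^k)\le p_{d+1}(z)^k/k!$ for $z,z'\in R$, $k\ge1$;
\item[\rm(P3)] $p_d(z)\le n^{-2n}|z|$ if $z\in Z_0$ and $d\le\nu$;
\item[\rm(P4)] $p_0\big(\gamma(\sum_l\tau_lx_l)-1\big)\ge1$ if $\tau_l\ge1/(2n^3)$ for all $l$.
\end{itemize}}

\noindent\emph{Proof.} Starting from $\ve_\nu:=n^{-2n}$ and working both downwards and upwards, choose $\ve_d>0$ such that
\[
2\kappa\,m!\,\ve_d\le\min(\ve_{d+1},\ve_{d+1}^m)\qquad\mbox{for all $d\in\N_0$}.
\]
Put $\rho_d:=1+1/\ve_{d+1}$ and $\omega_0:=(2n^3)^n/\dist(S,D_\nu)$. Choose recursively $\omega_{d+1}\ge\max(1,\,2\kappa\,m!\,m\rho_d^m\omega_d)$, and define
\[
p_d(z):=\ve_d|z|+\omega_d\dist(z,Z_{\nu-d}).
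\]
Then (P1) and (P3) are clear, and (P4) follows from (\ref{top}).

For (P2), we may assume that $p_{d+1}(z)\le1$ and $k\le m$. Then $|z|\le1/\ve_{d+1}$, and there is $z_0\in Z_{\nu-d-1}$ with $|z-z_0|\le1/\omega_{d+1}$. So $|z|,|z_0|\le\rho_d$. As $z_0^k\in Z_{\nu-d}$ and $|z^k-z_0^k|\le k\rho_d^{k-1}/\omega_{d+1}$, we obtain
\[
p_d(z^k)\le\frac{\ve_d}{\ve_{d+1}^k}+\frac{\omega_d\,m\rho_d^m}{\omega_{d+1}}\le\frac1{m!}\le\frac1{k!}.
\]
If also $p_{d+1}(z')\le1$, choose $z_0'$ in the same way. Then $z_0z_0'\in Z_{\nu-d}$, and the same estimate with $k=2$ gives $p_d(zz')\le1$. $\,\square$

\medskip
From now on we write $R_\nu$, $n_\nu$, $\gamma_\nu$, $\xi_\nu$ and $p_d^\nu$ for the objects attached to~$\nu$. Note that $n_\nu\ge\nu$.

\section{Construction of the target group}

Theorems B and C will be deduced from the following result.

\stmt{Proposition 4.1.}{Let $G=\bigcup_{i\in I}G_i$ be as in the introduction, let $\theta\colon G\to\Gamma$ be a smooth homomorphism, and let $\pi$ be a smooth representation of $\Gamma$ on~$W$. Let $(w_j)_{j\in J}$ be a bounded family in $W$ with $J$ uncountable, and let $\lambda_0$ be an element of the topological dual $W'$. Assume that:
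\begin{itemize}
\item[\rm(a)] for each $i\in I$, there is a finite set $\Phi\sub J$ such that $\pi(\theta(G_i))$ fixes all $w_j$ with $j\notin\Phi$;
\item[\rm(b)] for each $j\in J$, there are $i\in I$ and $v_j\in L(G_i)$ such that, for all $j'\in J$,
\[
\lambda_0\big(d\pi(L(\theta|_{G_i})v_j)\,w_{j'}\big)=\delta_{jj'}.
\]
\end{itemize}
Then there are a Lie group $H=N\rtimes\Gamma$ and a stepwise smooth, discontinuous homomorphism $f\colon G\to H$ with second component~$\theta$. Here $N$ is diffeomorphic to a complete locally convex space, which is a Fr\'echet space if $W$ is metrizable. Moreover, the system $(G_i)_{i\in I}$ has no direct limit in the category of Lie groups.}

\noindent{\bf 4.2 The group $N$.} We use indices $\alpha=(\nu;j_1,\ldots,j_n)$, where $\nu\in\N$, $n=n_\nu$, and $j_1,\ldots,j_n\in J$ are distinct. In formulas involving $\alpha$, the symbols $\nu$, $n$ and $j_l$ refer to these entries.

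Let $\cP_\alpha$ be the set of maps $W'\to R_\nu$ whose $x^T$-coefficient is a polynomial of degree at most $|T|$ on each finite-dimensional subspace of $W'$, for every $T\sub\{1,\ldots,n\}$. Under pointwise multiplication, this is a nilpotent algebra. Hence $1+\cP$ is a group, where $\cP:=\prod_\alpha\cP_\alpha$. For $a=(a_\alpha)\in\cP$, a continuous seminorm $q$ on $W$ and $d\in\N_0$, put
\[
\|a\|_{q,d}:=\sup_\alpha\;\sup\{p_d^\nu(a_\alpha(\lambda))\colon\lambda\in W',\ |\lambda|\le q\}\in[0,\infty].
\]
This increases with $q$ and $d$. Let $A\sub\cP$ be the space on which all $\|\cdot\|_{q,d}$ are finite, with the topology defined by these seminorms. It is Hausdorff, and metrizable if $W$ is. It is complete: a Cauchy net converges pointwise, the degree conditions persist in the limit, and the Cauchy estimates pass to the limit.

By (P2),
\[
\|aa'\|_{q,d}\le\|a\|_{q,d+1}\|a'\|_{q,d+1},\qquad\|a^k\|_{q,d}\le\|a\|_{q,d+1}^k/k!\,.
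\]
So $A$ is an algebra with continuous multiplication. The series $(1+a)^{-1}=1+\sum_{k\ge1}(-a)^k$ converges for every $a\in A$, and
\[
\|(1+a)^{-1}-1\|_{q,d}\le e^{\|a\|_{q,d+1}}-1 .
\]
Thus $N:=1+A$ is a group whose inversion is continuous at $1$, and hence everywhere. It follows that $\R1\oplus A$ has the open unit group $\R^\times N$, with continuous inversion. In any such locally convex algebra, inversion is smooth (see \cite{ALG}). Therefore $N$ is a Lie group with the global chart $1+a\mto a$.

\medskip
The group $\Gamma$ acts on $\cP$ by algebra automorphisms, via
\[
(g\cdot a)_\alpha(\lambda):=a_\alpha(\lambda\circ\pi(g)).
\]
Since $\|g\cdot a\|_{q,d}\le\|a\|_{q\circ\pi(g),d}$, each $g$ restricts to a continuous operator on~$A$.

\stmt{Lemma 4.3.}{The action of $\Gamma$ on $A$ is smooth.}

\noindent\emph{Proof.} Write $a_\alpha'(\lambda)\mu:=\frac{d}{dt}\big|_{t=0}a_\alpha(\lambda+t\mu)$, and define
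\[
\beta(v,a)_\alpha(\lambda):=a_\alpha'(\lambda)(\lambda\circ d\pi(v)).
\]
This gives a bilinear map $L(\Gamma)\times A\to\cP$, since differentiation lowers degrees by one and the direction is linear in~$\lambda$.

Fix $q$ and $d$, and choose $r$ and $q'\ge q$ for $\pi$ as in Lemma~1.5. Abbreviate $\|a\|:=\|a\|_{3q',d+1}$. Suppose that $|\lambda|\le2q'$ and $|\mu|\le sq'$ with $0<s\le1$. Then $t\mto a_\alpha(\lambda+t\mu/s)$ is a polynomial $\sum_{k=0}^nt^kc_k$, and $\sum_kp_d^\nu(c_k)\le\|a\|$ by (\ref{lagr}) and (P1). As $a_\alpha'(\lambda)\mu=sc_1$, evaluation at $t=s$ shows that
\begin{gather}
p^\nu_d\big(a_\alpha(\lambda+\mu)-a_\alpha(\lambda)\big)\le s\|a\|,\qquad
p^\nu_d\big(a_\alpha'(\lambda)\mu\big)\le s\|a\|,\label{first}\\
p^\nu_d\big(a_\alpha(\lambda+\mu)-a_\alpha(\lambda)-a_\alpha'(\lambda)\mu\big)\le s^2\|a\|.\label{second}
\end{gather}
These inequalities hold trivially for $s=0$.

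Now let $r(v)<1$, $g=\phi^{-1}(v)$ and $|\lambda|\le q$. By (\ref{taylor}),
\[
\lambda\circ\pi(g)=\lambda+\mu_1+\mu_2,\qquad\mu_1=\lambda\circ d\pi(v),\quad|\mu_1|\le r(v)q',\quad|\mu_2|\le r(v)^2q'.
\]
Apply (\ref{first}) and (\ref{second}) to the pair $(\lambda,\mu_1)$, and (\ref{first}) to the pair $(\lambda+\mu_1,\mu_2)$. Taking suprema over $\lambda$ and $\alpha$, we get
\[
\|\beta(v,a)\|_{q,d}\le r(v)\|a\|,\qquad\|g\cdot a-a-\beta(v,a)\|_{q,d}\le2r(v)^2\|a\|.
\]
In particular, $\beta$ takes values in $A$, and Lemma~1.5 applies. $\,\square$

\para{4.4 The cocycle.} By Lemma~4.3, $H:=N\rtimes\Gamma$ is a Lie group. Define $u=(u_\alpha)\in1+\cP$ by
\[
u_\alpha(\lambda):=\gamma_\nu(s_\alpha(\lambda)),\qquad s_\alpha(\lambda):=\sum_{l=1}^n(\lambda-\lambda_0)(w_{j_l})\,x_l,
\]
and put
\[
c(g):=u^{-1}(g\cdot u)\in1+\cP\qquad(g\in\Gamma).
\]
Then $c(gh)=c(g)\,(g\cdot c(h))$. No claim is made that $u\in N$. However, each single $u_\alpha$, with all other components set equal to $1$, does lie in~$N$.

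\stmt{Lemma 4.5.}{For each finite set $\Phi\sub J$, there is a smooth map $Q\colon W^\Phi\to N$ such that
\[
c(g)=Q\big((\pi(g)w_j-w_j)_{j\in\Phi}\big)
\]
for all $g\in\Gamma$ which fix every $w_j$ with $j\notin\Phi$.}

\noindent\emph{Proof.} Choose a total order on $\Phi$. For $j\in\Phi$, let $x_{\alpha,j}:=x_l$ if $j=j_l$, and $x_{\alpha,j}:=0$ if $j\notin\{j_1,\ldots,j_n\}$. For $z=(z_j)\in W^\Phi$, define $b_j(z)\in\cP$ by
\[
b_j(z)_\alpha(\lambda):=\lambda(z_j)\,x_{\alpha,j}\,\xi_\nu\Big(s_\alpha(\lambda)+\sum_{j'\in\Phi,\;j'<j}\lambda(z_{j'})\,x_{\alpha,j'}\Big).
\]
Let $Q(z):=\prod_{j\in\Phi}(1+b_j(z))$, with the factors in increasing order. Repeated use of (\ref{onestep}) gives
\[
u_\alpha(\lambda)\,Q(z)_\alpha(\lambda)=\gamma_\nu\Big(s_\alpha(\lambda)+\sum_{j\in\Phi}\lambda(z_j)\,x_{\alpha,j}\Big).
\]
For $g$ as in the lemma and $z_j=\pi(g)w_j-w_j$, the right-hand side is $u_\alpha(\lambda\circ\pi(g))$. This proves the formula. It remains to show that each $b_j$ is a smooth map to~$A$.

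Fix $q$ and $d$. As the family $(w_j)$ is bounded, there is $\Lambda\ge1$ such that
\[
q(w_{j'})+|\lambda_0(w_{j'})|+q(z_j)\le\Lambda\qquad\mbox{for all $j'\in J$, $j\in\Phi$}.
\]
One $\Lambda$ serves for all $z$ with $\max_jq(z_j)\le1$. Let $|\lambda|\le q$. The argument of $\xi_\nu$ has norm at most $n\Lambda$, so the value of $\xi_\nu$ has norm at most $\sum_ik_i(n\Lambda)^{k_i-1}\le n(n\Lambda)^{n-1}$. Thus $b_j(z)_\alpha(\lambda)$ is an element of $Z_0$ of norm at most $(n\Lambda)^n$. For $\nu\ge d$, (P3) gives
\[
p_d^\nu\big(b_j(z)_\alpha(\lambda)\big)\le(\Lambda/n)^n\le e^\Lambda .
\]
For each of the finitely many $\nu<d$, the norm $p_d^\nu$ is bounded by a multiple of $|\cdot|$. So $b_j(z)\in A$, and $\|b_j(z)\|_{q,d}$ is bounded on the set where $\max_{j'}q(z_{j'})\le1$.

Since $x_{\alpha,j'}^2=0$, the map $b_j$ is affine in each variable $z_{j'}$ separately. It is therefore a finite sum of maps which are multilinear in subsets of the variables. Each of these is a signed sum of values of $b_j$ with some variables replaced by $0$, so it satisfies a bound of the same kind and is continuous. Hence $b_j$ is smooth. $\,\square$

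\medskip
The uncountability of $J$ is used only in the next lemma.

\stmt{Lemma 4.6.}{Let $P$ be a Lie group and $\vartheta\colon P\to\Gamma$ a smooth homomorphism. Suppose that there are $v_j\in L(P)$ with $\lambda_0(d\pi(L(\vartheta)v_j)w_{j'})=\delta_{jj'}$ for all $j,j'\in J$. Then every identity neighbourhood $U\sub P$ contains an element $y$ with
\[
\|c(\vartheta(y))-1\|_{|\lambda_0|,0}\ge1 .
\]
In particular, $c\circ\vartheta$ is not a continuous map from $P$ to~$N$.}

\noindent\emph{Proof.} Apply Lemma~1.5 to the representation $\pi\circ\vartheta$, a chart $\phi$ of $P$ and the seminorm $|\lambda_0|$, to obtain $r$ and $q'$. After increasing $r$, we have $\phi^{-1}(\{r<1\})\sub U$. Let $\Lambda:=\sup_jq'(w_j)<\infty$. Since $J$ is uncountable, there is $\ell\in\N$ such that $r(v_j)\le\ell$ for infinitely many~$j$. Choose $\nu$ with $n=n_\nu>\max(\ell,2\ell^2\Lambda)$, and $n$ distinct such indices $j_1,\ldots,j_n$. Put
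\[
v:=n^{-3}(v_{j_1}+\cdots+v_{j_n}).
\]
Then $r(v)\le\ell/n^2<1$, so $y:=\phi^{-1}(v)\in U$. By (\ref{taylor}), the numbers $\tau_l:=\lambda_0(\pi(\vartheta(y))w_{j_l}-w_{j_l})$ satisfy
\[
|\tau_l-n^{-3}|\le\ell^2\Lambda/n^4\le1/(2n^3).
\]
For $\alpha=(\nu;j_1,\ldots,j_n)$ we have $u_\alpha(\lambda_0)=1$, whence
\[
c(\vartheta(y))_\alpha(\lambda_0)=\gamma_\nu\Big(\sum_{l=1}^n\tau_lx_l\Big).
\]
The assertion follows from (P4). $\,\square$

\para{Proof of Proposition 4.1.} By (a) and Lemma~4.5, $c\circ\theta$ maps $G$ to $N$ and is smooth on each step. By the cocycle identity,
\[
f\colon G\to H,\qquad g\mto\big(c(\theta(g)),\theta(g)\big)
\]
is a stepwise smooth homomorphism. It is discontinuous, by (b) and Lemma~4.6 with $P=G$.

Suppose that a Lie group $P$, with smooth homomorphisms $\iota_i\colon G_i\to P$, is a direct limit of the system. Then there are smooth homomorphisms $\vartheta\colon P\to\Gamma$ and $\tilde f\colon P\to H$ with $\vartheta\circ\iota_i=\theta|_{G_i}$ and $\tilde f\circ\iota_i=f|_{G_i}$. For each $\alpha$, regard $a_\alpha$ as the element of $A$ obtained from $a\in A$ by setting all other components equal to~$0$. The maps
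\begin{align*}
e_\alpha\colon H\to H,&\qquad(1+a,g)\mto(1+a_\alpha,g),\\
\sigma_\alpha\colon\Gamma\to H,&\qquad g\mto(u_\alpha,e)^{-1}(1,g)(u_\alpha,e)=(c(g)_\alpha,g)
\end{align*}
are smooth homomorphisms, and $e_\alpha\circ\tilde f\circ\iota_i=\sigma_\alpha\circ\vartheta\circ\iota_i$ for all $i$. The uniqueness part of the universal property gives $e_\alpha\circ\tilde f=\sigma_\alpha\circ\vartheta$. As $\alpha$ is arbitrary, $c\circ\vartheta$ is the first component of $\tilde f$, and hence a continuous map to~$N$. This contradicts Lemma~4.6, applied to the vectors $L(\iota_i)v_j$ provided by~(b). $\,\square$

\section{Proof of Theorems B and C}

\noindent{\bf Proof of Theorem B.} Let $\Gamma$ be the additive group of $\ell^1(J)$, with unit vectors $e_j$, and let $\theta\colon\R^{(J)}\to\Gamma$ be the inclusion. On the Banach space $W:=\ell^1(J)\times\ell^1(J)$, define
\[
\pi(t)(a,b):=(a,b+ta),\qquad\lambda_0(a,b):=\sum_{j\in J}b_j,\qquad w_j:=(e_j,0),
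\]
where $ta$ is the pointwise product. The representation $\pi$ is smooth, since this product is continuous and bilinear. The subgroup $\R^\Phi$ fixes $w_j$ for $j\notin\Phi$, and $\lambda_0(d\pi(e_j)w_{j'})=\delta_{jj'}$. So Proposition~4.1 applies. The group $H$ is diffeomorphic to the Fr\'echet space $A\times\ell^1(J)$, and hence contractible. $\,\square$

\para{Proof of Theorem C, (i)$\Rightarrow$(ii).} Visibility is not used in this part. In case (b), the assertion is trivial for compact $M$. For non-compact, $\sigma$-compact $M$, it is \cite[Proposition~5.4]{CMP}, which states that $\Diff_c(M)=\dl\,\Diff_K(M)$ as a topological group and as a Lie group. For (a) and (c) we give the short arguments, which follow \cite{CMP}.

Let $f\colon G\to H$ be stepwise smooth. By Lemma~2.1, it suffices to prove continuity at~$e$. Given an identity neighbourhood $U_0\sub H$, choose identity neighbourhoods $U_n$ with $U_nU_n\sub U_{n-1}$. Then $U_1\cdots U_n\sub U_0$ for all~$n$. In case (a), we may assume that $J\sub\N$, and $f$ maps the identity neighbourhood $\bigoplus_n(f|_{F_n})^{-1}(U_n)$ into~$U_0$.

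In case (c), let $\phi$ be a chart of $F$ with convex image $\Omega$. Let $(h_n)_{n\in\N}$ be a smooth partition of unity on $M$. We may choose it together with smooth functions $\chi_n\colon M\to[0,1]$ which equal $1$ on the support of $h_n$, and whose supports $K_n$ are compact and form a locally finite family. Put $s_n:=h_1+\cdots+h_n$ and $s_0:=0$. For $X\in C^k_c(M,\Omega)$, let
\[
g_n(X):=\big(\phi^{-1}\circ(s_{n-1}X)\big)^{-1}\big(\phi^{-1}\circ(s_nX)\big)\in C^k_{K_n}(M,F).
\]
Then $\phi^{-1}\circ X=g_1(X)\cdots g_n(X)$ for large $n$, and $g_n(X)=g_n(\chi_nX)$. The map $f\circ g_n$ is continuous on $C^k_{K_n}(M,\Omega)$. So there is a continuous seminorm $q_n$ on $C^k_{K_n}(M,L(F))$ such that $q_n(\chi_nX)<1$ implies $f(g_n(X))\in U_n$. The seminorm $q(X):=\sum_nq_n(\chi_nX)$ is a finite sum on each step, and hence continuous on $C^k_c(M,L(F))$. If $q(X)<1$, then $f(\phi^{-1}\circ X)\in U_0$, as required.

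\para{Proof of Theorem C, the remaining assertions.} Clearly (ii) implies (iii). Let $J$ be uncountable. We verify the hypotheses of Proposition~4.1 with $\Gamma=G$ and $\theta=\id$, which will complete the proof.

Recall the open subgroup $\bigoplus_jF_j$ from 1.3. Each $F_j$ has a smooth representation $\pi_j$ on a space $W_j$ with $d\pi_j\ne0$. In case (a), this is the hypothesis. In case (b), we take the adjoint representation on $W_j=\cV_c(M_j)$, a non-abelian Lie algebra. In case (c), we compose a suitable representation of $F$ with evaluation at a point of~$M_j$. Choose $w_j\in W_j$, $\lambda_j\in W_j'$ and $v_j\in L(F_j)$ with $\lambda_j(d\pi_j(v_j)w_j)\neq0$. Rescaling first $\lambda_j$ and then $v_j$, we achieve that
\[
|\lambda_j(w_j)|\le1,\qquad\lambda_j(d\pi_j(v_j)w_j)=1 .
\]

Let $W$ be the algebraic direct sum of the $W_j$. Call a seminorm on $W$ \emph{admissible} if it is continuous on each $W_j$ and bounded on $\{w_j\colon j\in J\}$. The admissible seminorms define a Hausdorff locally convex topology on $W$, in which the family $(w_j)$ is bounded and $\lambda_0:=\sum_j\lambda_j$ is continuous.

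In cases (a) and (c), let $\pi:=\oplus_j\pi_j$. In case (b), let $\pi$ be the action of $\Diff_c(M)$ on $W=\cV_c(M)$ by push-forward, which extends $\oplus_j\pi_j$. In all cases, $\pi(g)$ maps each $W_j$ continuously to some $W_{j'}$, and is the identity on all but finitely many $W_j$. So $q\circ\pi(g)$ is admissible whenever $q$ is, and $\pi(g)$ is continuous.

To see that $\pi$ is smooth, let $q$ be admissible. Apply Lemma~1.5 to $\pi_j$, a chart $\phi_j$ of $F_j$ and $q|_{W_j}$, to obtain $r_j$ and $q_j'$. The inequalities (\ref{taylor}) persist if we replace $(r_j,q_j')$ by $(tr_j,q_j'/t)$ with $t\ge1$. We may therefore assume that $q_j'(w_j)\le1$ for all~$j$. Then $q':=\sum_jq_j'$ is admissible, and $r:=\sum_jr_j$ is continuous on $L(G)=\bigoplus_jL(F_j)$. Summing over $j$, we obtain (\ref{taylor}) for $\pi$, the chart $\oplus_j\phi_j$ and $\beta:=\oplus_jd\pi_j$. Hence $\pi$ is smooth.

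Each step of $G$ acts trivially on all but finitely many $W_j$, which gives hypothesis (a) of Proposition~4.1. Each $v_j$ lies in the Lie algebra of some step, and $\lambda_0(d\pi(v_j)w_{j'})=\delta_{jj'}$. This is hypothesis~(b). $\,\square$

\para{Remark.} The non-existence proof uses the universal property only for the targets $G$ and $N\rtimes G$. Hence Theorem~C also holds in the category of Lie groups modelled on complete spaces, whenever $G$ and its steps belong to it. This applies to $\Diff_c(M)$, and to (a) and (c) with finite-dimensional $F_j$ and~$F$.

\section{Proof of Theorem D}

Let $H$ be locally exponential and let $f\colon G\to H$ be stepwise smooth. Then $f$ is smooth on each group $F_j$ from 1.3. For weak direct products this is the hypothesis. Otherwise it follows from the implication (i)$\Rightarrow$(ii) proved in Section~5, as $M_j$ is $\sigma$-compact. By Lemma~2.1, it suffices to show that $f$ is continuous at $e$ on $\bigoplus_jF_j$.

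Let $\exp:=\exp_H$ map the open $0$-neighbourhood $\Omega\sub L(H)$ diffeomorphically onto an open set, and let $\log$ be the inverse map. Choose a balanced open $0$-neighbourhood $\Omega'\sub\Omega$ with $\Ad(\exp\Omega')\Omega'\sub\Omega$.

Suppose that $v,w\in\Omega'$ and that $\exp v$ commutes with $\exp w$. Then $\exp(\Ad(\exp v)w)=\exp w$, so $\Ad(\exp v)w=w$. Hence $\exp v$ commutes with all $\exp(tw)$. For $|t|\le1$, the same argument for the pair $(tw,v)$ shows that $\exp(tw)$ commutes with all $\exp(sv)$. So the two one-parameter groups commute. Consequently, if $v_1,\ldots,v_n\in\Omega'$ have commuting exponentials, then $t\mto\exp(tv_1)\cdots\exp(tv_n)$ is a smooth one-parameter group, and
\begin{equation}\label{sum}
\exp(v_1)\cdots\exp(v_n)=\exp(v_1+\cdots+v_n).
\end{equation}

Given an identity neighbourhood $U\sub H$, choose a continuous seminorm $q$ on $L(H)$ with $\exp(\{q<1\})\sub U$. Let $\phi_j$ be a chart of $F_j$. The map $\ell_j:=\log\circ f\circ\phi_j^{-1}$ is defined and smooth near $0$, and $\ell_j(0)=0$. By the mean value theorem, there is a continuous seminorm $r_j$ on $L(F_j)$ such that $\ell_j(x)$ is defined, lies in $\Omega'$ and satisfies $q(\ell_j(x))\le r_j(x)$ whenever $r_j(x)<1$.

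Let $x=(x_j)\in\bigoplus_jL(F_j)$ with $\sum_jr_j(x_j)<1$. The elements $f(\phi_j^{-1}(x_j))$ commute, so (\ref{sum}) yields
\[
f\big((\phi_j^{-1}(x_j))_{j\in J}\big)=\exp\Big(\sum_{j\in J}\ell_j(x_j)\Big)\in U .
\]
Thus $f$ is continuous at $e$. $\,\square$

{\small
\begin{thebibliography}{9}
\bibitem{ALG} H. Gl\"ockner, \emph{Algebras whose groups of units are Lie groups}, Studia Math.\ {\bf 153} (2002), 147--177.
\bibitem{Mea} H. Gl\"ockner, \emph{Lie groups of measurable mappings}, Canad.\ J. Math.\ {\bf 55} (2003), 969--999.
\bibitem{CMP} H. Gl\"ockner, \emph{Direct limits of infinite-dimensional Lie groups compared to direct limits in related categories}, J. Funct.\ Anal.\ {\bf 245} (2007), 19--61. Numbering refers to the extended version, arXiv:math/0606078.
\bibitem{REG} H. Gl\"ockner, \emph{Direct limits of regular Lie groups}, Math.\ Nachr.\ {\bf 294} (2021), 74--81; arXiv:1902.06329.
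\bibitem{GaN} H. Gl\"ockner and K.-H. Neeb, \emph{Infinite-Dimensional Lie Groups}, arXiv:2602.12362.
\bibitem{Gol} E. S. Golod, \emph{On nil-algebras and finitely approximable $p$-groups}, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ {\bf 28} (1964), 273--276.
\bibitem{HaS} Z. Han and F. Saluta, \emph{Completeness of the model space does not force regularity for infinite-dimensional Lie groups}, arXiv:2607.28557.
\bibitem{Han} M. Hanusch, \emph{Regularity of Lie groups}, Comm.\ Anal.\ Geom.\ {\bf 30} (2022), 53--152; arXiv:1711.03508.
\bibitem{Zel} W. \.Zelazko, \emph{Concerning entire functions in $B_0$-algebras}, Studia Math.\ {\bf 110} (1994), 283--290.
\end{thebibliography}}
\end{document}
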